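\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tH}{\widetilde H}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\id}{\mathrm{id}}
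\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{The Verra group of a special cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacovskis, Meinsma and Moschetti defined the Verra involution on very general members of the divisors $\cC_{M_{2,n}}\subset\cC_8$, for $n$ even and $4n-3$ a prime power. We construct it for every even $n$, as a birational involution of the divisor. We then extend it to the action of a finite group, for all cubic fourfolds of Verra type without an associated K3 surface, of any algebraic rank. This group consists of all isometries of the discriminant group $A$ of the transcendental lattice which are the identity on $2A$. The cubics in an orbit are birational Fourier--Mukai partners, with birational Fano varieties of lines and the same class in the Grothendieck ring. In one ten-dimensional family, a very general orbit contains more than $4\cdot10^{13}$ non-isomorphic cubics.
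\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much of the birational geometry of a cubic fourfold is seen by its Kuznetsov component? Huybrechts conjectured that Fourier--Mukai partners are birational \cite[Conjecture 2.5]{Huy25}. Brooke, Frei and Marquand conjectured the same for cubics whose Fano varieties of lines are birational \cite[Conjecture 1.2]{BFM}; see \cite{KM} for a recent discussion. Birational partners are known from Cremona transformations on $\cC_{20}$ and $\cC_{44}$ \cite{FL,BM} and from pairs of cubic scrolls \cite{BFM}. The general cubic with a symplectic involution has $1120$ non-trivial partners, all birational \cite{BBM}.

This paper concerns smooth complex cubic fourfolds $X$ containing a plane $P$. We write $h$ for the hyperplane class, and $A(X)$ and $T(X)$ for the algebraic and transcendental parts of $H^4(X,\bZ)$. Projection from $P$ gives a quadric surface bundle over $\bP^2$. When its discriminant sextic is smooth, it determines a twisted polarised K3 surface $(S,H,\alpha)$ of degree $2$.

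We call $X$ \emph{admissible} if it has an associated K3 surface in the sense of Hassett. Singh proved that admissible cubics containing a plane are rational, and deduced the converse from a preprint of Gu\'er\'e \cite[Theorem 1.1]{Sin}, \cite{Gue}. So the birational classification in $\cC_8$ is a problem about non-admissible cubics.

A \emph{Verra fourfold} $V_4$ is a smooth double cover of $\bP^2\times\bP^2$ with branch divisor of bidegree $(2,2)$. Its two projections are quadric surface bundles and give two twisted K3 surfaces. If one of them is that of $(X,P)$, then $X$ and $V_4$ are birational. This was shown by Jacovskis, Meinsma and Moschetti \cite[Theorem D]{JMM}; Galluzzi and van Geemen found such birational pairs independently \cite{GvG26}.

When $A(X)$ has rank $3$, it has a basis $h^2,P,r$ with Gram matrix
\[
M_{\tau,n}=\begin{pmatrix}3&1&0\\1&3&\tau\\0&\tau&2n\end{pmatrix},\qquad 0\le\tau\le4,\quad n\ge2,
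\]
and each lattice that occurs defines an irreducible divisor $\cC_{M_{\tau,n}}\subset\cC_8$ \cite[Corollary 8.14]{YY}. The Verra fourfold exists when $\tau=2$. By \cite[Theorems E, F and 9.1]{JMM}, its second twisted K3 surface comes from a second cubic $X'$, provided that
\begin{enumerate}
\item[(i)] $A(X)=M_{2,n}$ with $n$ even;
\item[(ii)] $4n-3$ is a prime power;
\item[(iii)] $X$ is very general in $\cC_{M_{2,n}}$.
\end{enumerate}
The assignment $X\mapsto X'$ is the \emph{Verra involution}. In \cite{JMM} it is defined only on the complement of countably many closed subsets.

\subsection{Our results}

We remove (ii), (iii) and the restriction on the rank in (i).

\subsubsection{The Verra involution}

\begin{introthm}[=Theorem \ref{thm:involution}]\label{A}
For every even $n\ge2$ there is a birational involution $\iota$ of $\cC_{M_{2,n}}$. On the moduli space of $M_{2,n}$-marked cubics, it is biregular on a Zariski open subset containing all non-admissible members. It has the following properties.
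\begin{enumerate}
\item Suppose $A(X)=M_{2,n}$, and let $V_4$ be a Verra fourfold sharing a twisted polarised K3 surface with $(X,P)$. Then $\iota(X,P)$ is the unique pair whose twisted polarised K3 surface is the other one of $V_4$.
\item Whenever $X$ and $X'=\iota(X)$ are smooth, they are birational Fourier--Mukai partners, their Fano varieties of lines are birational, and $[X]=[X']$ in $K_0(\mathrm{Var}_\bC)$.
\item The involution is the identity of $\cC_{M_{2,n}}$ if and only if $n=2$.
\end{enumerate}
\end{introthm}

The parity condition cannot be removed, see Remark \ref{rem:odd}.

\subsubsection{The Verra group}

In arbitrary rank, we say that $(X,P)$ is \emph{of Verra type} if
\[
\{\,P\cdot r\mid r\in A(X),\ r\cdot h^2=0\,\}=2\bZ.
\]
For non-admissible $X$ with smooth sextic, this holds exactly when $(S,H,\alpha)$ comes from a Verra fourfold (Proposition \ref{prop:criterion}). We define the \emph{Verra group} in terms of the discriminant group $A_{T(X)}$:
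\[
G(X)=\{\,\gamma\in O(A_{T(X)})\mid \gamma=\id\text{ on }2A_{T(X)}\,\}.
\]
The lattice $H^4(X,\bZ)$ is obtained by gluing $A(X)$ to $T(X)$ along their discriminant groups. Composing the gluing map with $\gamma$ gives a new Hodge lattice. Our main result is the following.

\begin{introthm}[=Theorem \ref{thm:main} and Proposition \ref{prop:moves}]\label{B}
Let $(X,P)$ be any non-admissible cubic fourfold of Verra type, and let $\gamma\in G(X)$. The Hodge lattice reglued by $\gamma$ is that of a smooth cubic fourfold $X_\gamma$ containing a plane $P_\gamma$. Moreover:
\begin{enumerate}
\item $X$ and $X_\gamma$ are birational, and $[X]=[X_\gamma]$ in $K_0(\mathrm{Var}_\bC)$.
\item $X$ and $X_\gamma$ are Fourier--Mukai partners with birational Fano varieties of lines.
\item Suppose the sextic of $(X,P)$ is smooth, and let $V_4$ be a Verra fourfold sharing a twisted polarised K3 surface with $(X,P)$. Then the other twisted polarised K3 surface of $V_4$ is that of some $(X_\gamma,P_\gamma)$. Every pair having one of these two surfaces is of this form.
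\end{enumerate}
\end{introthm}

For $A(X)=M_{2,n}$ we have $G(X)=\bZ/2\bZ$, generated by the Verra involution. More generally, if the $2$-primary part of $A_{T(X)}$ is killed by $2$, then $G(X)$ is its full orthogonal group.

\subsubsection{Birational Fourier--Mukai partners}

\begin{introthm}[=Theorem \ref{thm:large}]\label{C}
For $1\le k\le5$ there is a family of cubic fourfolds of dimension $20-2k$ whose very general member $X$ is non-admissible of Verra type, has $G(X)\simeq O^+_{2k}(\bF_2)$, and has pairwise non-isomorphic partners $X_\gamma$.
\end{introthm}

For $k=5$ this gives $46\,998\,591\,897\,600$ non-isomorphic smooth cubic fourfolds in one birational class. They are irrational by the theorem of Singh and Gu\'er\'e quoted above. Our proofs do not use that theorem.

We do not settle Huybrechts' conjecture on $\cC_8$. For even $n\ge4$, a very general member of $\cC_{M_{2,n}}$ has $2^{\omega}$ partners containing a plane, where $\omega$ is the number of primes dividing $4n-3$ (Proposition \ref{prop:count}). Theorem \ref{A} groups them into birational pairs. We do not know whether different pairs are birational.

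The proof of Theorem \ref{B} takes place in the Mukai lattice. We show that $G(X)$ is generated by one reflection and by transvections. The reflection exchanges the two projections of a Verra fourfold, while the transvections preserve the twisted K3 surface. Each generator is already defined on a divisor of $\cC_8$, and we specialise from the very general point of that divisor. A similar reduction to rank three is used in \cite{Sin} to prove rationality.

\section{Preliminaries}

\subsection{Lattices}

For an even lattice $L$, the discriminant group $A_L=L^\vee/L$ carries a quadratic form $q$ with values in $\bQ/2\bZ$ and a bilinear form $b$ with values in $\bQ/\bZ$. We write $\bar\sigma\in O(A_L)$ for the image of $\sigma\in O(L)$. If $L$ is primitive in an even unimodular lattice, then $A_L\simeq A_{L^\perp}$ with the sign of $q$ reversed. Isometries of $L$ and $L^\perp$ glue if and only if they agree on this group \cite[\S\S1.5--1.6]{Nik}.

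When comparing $H^4$ of a fourfold with a Hodge lattice of weight two, we apply a Tate twist and change the sign of the form, without recording this in the notation.

\subsection{The Mukai lattice of a cubic fourfold}\label{ss:mukai}

Addington and Thomas \cite{AT} attach to $X$ a Hodge structure $\tH(X)$ of K3 type on the Mukai lattice $U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. It contains Hodge classes $v,\lambda$ with
\[
v^2=\lambda^2=2,\qquad v\cdot\lambda=-1.
\]
They span a lattice $A_2$, and $A_2^\perp=H^4_\prim(X,\bZ)$. We write $N(X)$ for the lattice of Hodge classes in $\tH(X)$, so that $N(X)^\perp=T(X)$. We collect the known results that we need.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item Isomorphisms $X\simeq X'$ correspond to Hodge isometries $\tH(X)\simeq\tH(X')$ preserving $v$ and $\lambda$, and the period map is an open immersion \cite{Voi}. Its image is Zariski open and contains every period for which $A_2^\perp$ has no Hodge class of square $-2$ or $-6$ \cite{Laz,Loo}.
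\item $X$ is admissible if and only if $N(X)$ contains $U$ \cite[Theorem 3.1]{AT}.
\item The Fano variety of lines has $H^2(F(X),\bZ)\simeq v^\perp$ \cite{Add}. This Hodge lattice determines $F(X)$ up to birational equivalence \cite[\S9]{Mar}.
\item Two cubics containing planes are Fourier--Mukai partners if and only if their Mukai lattices are Hodge isometric.
\end{enumerate}
\end{theorem}

For (4), Fourier--Mukai equivalences induce Hodge isometries \cite[\S3]{Huy17}. Conversely, both Kuznetsov components are derived categories of twisted K3 surfaces \cite{Kuz,Mos}, so an orientation-preserving Hodge isometry gives an equivalence \cite{HS}. The orientation can be changed by the reflection in $v$.

The planes in $X$ correspond bijectively to the classes $P\in A(X)$ with $P^2=3$ and $P\cdot h^2=1$ \cite[\S3]{Voi}. Given a plane, put $w=3P-h^2$. In $\tH(X)$ we have $w^2=-24$, and $w/3$ generates the discriminant group of $A_2^\perp$. We fix the sign of the identification $A_2^\perp=H^4_\prim(X,\bZ)$ so that $p=(2v+4\lambda+w)/3$ is integral. Then
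\[
p^2=0,\qquad p\cdot v=0,\qquad p\cdot\lambda=2.
\]
For $r\in A_2^\perp$, the number $p\cdot r$ is the negative of the intersection number $P\cdot r$ on $X$. The lattice
\[
K=\langle p,v,\lambda\rangle
\]
has discriminant $8$, as does its complement $\langle h^2,P\rangle^\perp$. Hence $K$ is primitive. Conversely, a Hodge class $p$ with the three products above determines a plane by the same formulas.

The Gram matrix of $K$ has rank $2$ modulo $2$, so $A_K\simeq\bZ/8\bZ$. For a generator $g$, the difference $q(3g)-q(g)=8q(g)$ is odd. Thus $O(A_K)=\{\pm\id\}$. By Theorem \ref{thm:known}(1), the Hodge lattice $K^\perp$ therefore determines the pair $(X,P)$.

The sextic of $(X,P)$ is singular if and only if another plane $P'\subset X$ meets $P$ in a line, that is, $P\cdot P'=-1$ \cite[\S1]{Voi}. In that case $2P'+P-h^2$ has square $8$ and is orthogonal to $h^2$ and $P$. This gives the following.

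\begin{lemma}\label{lem:sextic}
Smoothness of the sextic depends only on the pair of lattices $K\subset N(X)$. It holds if $N(X)\cap K^\perp$ has no vector of square $-8$.\qed
\end{lemma}

\subsection{Quadric surface bundles}\label{ss:bundles}

Let $Y\to\bP^2$ be either $\mathrm{Bl}_PX\to\bP^2$ or a projection of a Verra fourfold. Assume its discriminant sextic $C$ is smooth. The lines in the fibres form a smooth conic bundle over the double plane $(S,H)$ branched along $C$, with class $\alpha\in\Br(S)_2=\mathrm{Hom}(T(S),\bZ/2\bZ)$. A section of $Y\to\bP^2$ forces $\alpha=0$.

Put $T(S,\alpha)=\ker\alpha$. We call the pair
\[
\bigl(H^2_\prim(S,\bZ),\ T(S,\alpha)\bigr)
\]
the \emph{Hodge datum} of $(S,H,\alpha)$. It determines $(S,H,\alpha)$ by the Torelli theorem, because in degree $2$ every isometry of primitive cohomology extends to one preserving $H$.

Put $\Lambda_Y=K^\perp$ in the cubic case and $\Lambda_Y=H^4_\prim(V_4,\bZ)$ in the Verra case. We use the following facts.
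\begin{enumerate}
\item[(Q1)] There is a Hodge isometric embedding $\Lambda_Y\subset H^2_\prim(S,\bZ)$ of index $2$, which maps the transcendental lattice of $\Lambda_Y$ onto $T(S,\alpha)$.
\item[(Q2)] For a Verra fourfold, $A_{\Lambda_Y}\simeq(\bZ/2\bZ)^3$. If both sextics are smooth, the two projections give distinct overlattices of $\Lambda_Y$.
\end{enumerate}
For cubics, see \cite[\S1]{Voi}, \cite[\S9]{vGe} and \cite[Proposition 3.2.1]{GvG24}. For Verra fourfolds, see \cite[Th\'eor\`eme II.3.1]{Las}, \cite[\S9]{vGe} and \cite[\S\S5.1--5.2]{JMM}.

We write $X\approx X'$ if $X$ and $X'$ are birational and $[X]=[X']$ in $K_0(\mathrm{Var}_\bC)$. The birational part of the next lemma is known \cite{APS}, \cite[Proposition 2.4]{BKK}, \cite[Theorem 8.1]{JMM}.

\begin{lemma}\label{lem:piecewise}
Two such bundles $Y,Y'$ with isomorphic twisted polarised K3 surfaces satisfy $Y\approx Y'$. If $\mathrm{Bl}_PX\approx\mathrm{Bl}_{P'}X'$, then $X\approx X'$.
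\end{lemma}

\begin{proof}
Identify the two double planes, and let $x$ be a scheme point of $\bP^2$. If $x\notin C$, send a point of $Y_x$ to the two lines through it. This identifies $Y_x$ with the Weil restriction along $S_x\to x$ of the conic of class $\alpha|_{S_x}$. If $x\in C$, then $Y_x$ is the cone over the conic given by $\alpha$ at the unique point of $S$ above $x$. A conic over a field is determined by its Brauer class, so $Y_x\simeq Y'_x$ for every $x$.

The generic point gives birationality. Spreading out and noetherian induction give a stratification of $\bP^2$ over whose strata $Y$ and $Y'$ are isomorphic, so $[Y]=[Y']$. The last claim follows from $[\mathrm{Bl}_PX]=[X]+[\mathbf A^1\times\bP^2]$.
\end{proof}

\subsection{Specialisation}

Let $\mathcal U\subset\bP^{55}$ be the space of smooth cubic forms.

\begin{lemma}\label{lem:specialise}
The set $Z=\{(X,X')\in\mathcal U\times\mathcal U\mid X\approx X'\}$ is a countable union of Zariski closed subsets.
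\end{lemma}

\begin{proof}
Let $z\in Z$, and let $B$ be the smallest closed subvariety defined over $\overline\bQ$ containing $z$. There are only countably many such subvarieties, so it suffices to show that $B\subset Z$.

Given $z_0\in B(\bC)$, choose a smooth connected curve mapping to $B$ through $z$ and $z_0$. Let $\Omega$ be the field of Puiseux series at a point above $z_0$. The resulting $\Omega$-point of $B$ is generic over $\overline\bQ$, so some field isomorphism $\Omega\simeq\bC$ carries it to $z$. Hence the two cubics over $\Omega$ are birational and have the same class. In smooth proper families, birationality specialises by \cite[Theorem 1]{KT}, and equality of classes specialises by the motivic volume of \cite[\S3]{NS}. Thus $z_0\in Z$.
\end{proof}

\section{Lattices of Verra type}

\subsection{Doubly even lattices}

\begin{definition}
A \emph{$K$-lattice} is an even lattice $N$ of signature $(2,\rk N-2)$ containing $K$ as a primitive sublattice. Put $N_\prim=N\cap A_2^\perp$. We say that $N$ is
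\begin{enumerate}
\item \emph{doubly even} if $r^2\in4\bZ$ for all $r\in N_\prim$;
\item \emph{of Verra type} if $p\cdot N_\prim=2\bZ$.
\end{enumerate}
\end{definition}

Primitive sublattices $M\subset A(X)$ containing $h^2$ and $P$ correspond to primitive $K$-lattices $N\subset N(X)$, by $M=\bZ P+N_\prim$ and $N=K+N_\prim$. In particular, $(X,P)$ is of Verra type if and only if $N(X)$ is.

\begin{example}\label{ex:rank3}
For $M_{\tau,n}$, the lattice $N_\prim$ has basis $w,r$ and Gram matrix
\[
-\begin{pmatrix}24&3\tau\\3\tau&2n\end{pmatrix},
\]
with $p\cdot w=-8$ and $p\cdot r=-\tau$. So $N$ is doubly even if and only if $\tau$ and $n$ are even, and it is of Verra type if and only if $\tau=2$. Its discriminant is $16n-3\tau^2$.
\end{example}

\begin{lemma}\label{lem:radical}
Let $N$ be doubly even. Then
\[
R:=\{x\in N\mid x\cdot N\subset2\bZ\}=\{x\in N\mid x^2\in4\bZ\},
\]
and $R$ contains the orthogonal complement of every copy of $A_2$ in $N$.
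\end{lemma}

\begin{proof}
Give $N/2N$ the quadratic form $x^2/2\bmod 2$. As $A_2$ has odd discriminant,
\[
N/2N=A_2/2A_2\oplus N_\prim/2N_\prim.
\]
The first summand is non-degenerate and anisotropic, and the form vanishes on the second. So both sets in the statement are the preimage of the second summand. Any other copy of $A_2$ gives a similar decomposition. The bilinear form on $N/2N$ has rank $2$, so the second summand is again its radical.
\end{proof}

\begin{lemma}\label{lem:admissible}
A cubic $X$ containing a plane is non-admissible if and only if $N(X)$ is doubly even.
\end{lemma}

\begin{proof}
If $N(X)$ is doubly even, its isotropic vectors lie in $R$, so it does not contain $U$. Otherwise, choose $r\in N(X)_\prim$ with $r^2\equiv2\pmod4$. The saturation of $\langle h^2,P,r\rangle$ is some $M_{\tau,n}$, with $\tau$ or $n$ odd by Example \ref{ex:rank3}. Such a lattice contains an admissible labelling by \cite[Corollary 8.14]{YY}.
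\end{proof}

\begin{lemma}\label{lem:split}
Let $N$ be doubly even of Verra type. There is $f\in N$ with $f^2=f\cdot v=0$ and $f\cdot p=2$. For such an $f$ we have an orthogonal decomposition
\[
N=\langle p,f\rangle\oplus N_0\simeq U(2)\oplus N_0,
\]
with $v\in N_0$ and $v\cdot N_0=\bZ$. If $\rk N=4$, then $A_{N_0}$ is cyclic of odd order, and $N\cap K^\perp$ has no vector of square $-8$.
\end{lemma}

\begin{proof}
Choose $r\in N_\prim$ with $p\cdot r=2$, and put $f=r-(r^2/4)p$. The isotropic vectors $p,f$ lie in $R$, so the orthogonal projection to $\langle p,f\rangle$ is integral. This gives the splitting. Also $v\cdot N_0=v\cdot N=\bZ$, since $v\cdot\lambda=-1$.

Suppose $\rk N=4$, and choose a basis $v,D$ of $N_0$ with $v\cdot D=1$. Then $A_{N_0}$ is cyclic of odd order $\Delta=1-2D^2$. We have $\Delta\ne1$, since $D\notin R$. A vector of $N\cap K^\perp$ has the form $ap+c(2D-v)$, and its square $-2\Delta c^2$ is not $-8$.
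\end{proof}

\subsection{Generators of the Verra group}

In this subsection $N$ is doubly even of Verra type, and $f$ is fixed as in Lemma \ref{lem:split}. Put
\[
G(N)=\{\gamma\in O(A_N)\mid\gamma=\id\text{ on }2A_N\},\qquad R_0=R\cap N_0\cap v^\perp.
\]
Let $s\in O(N)$ be the reflection in $p-f$. It exchanges $p$ and $f$, and fixes $N_0$. For $r\in R_0$, let $t_r$ be the Eichler transvection attached to $p/2$ and $r$:
\begin{equation}\label{eq:t}
t_r(x)=x+\frac{x\cdot p}{2}\,r-\Bigl(\frac{x\cdot r}{2}+\frac{r^2}{4}\cdot\frac{x\cdot p}{2}\Bigr)p.
\end{equation}
It is integral by Lemma \ref{lem:radical}, with inverse $t_{-r}$, and it fixes $p$ and $v$.

\begin{theorem}\label{thm:generators}
The group $G(N)$ is generated by $\bar s$ and the $\bar t_r$, $r\in R_0$. In particular, every element of $G(N)$ lifts to an isometry of $N$ fixing $v$. The element $\bar t_r$ depends only on $r$ modulo $2N_0$, and it is trivial if $\rk N=4$.
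\end{theorem}

\begin{proof}
We adapt the proof of the Cartan--Dieudonn\'e theorem. Let $W\subset A_N$ and $W_0\subset A_{N_0}$ be the $2$-torsion subgroups, and let $e_1,e_2$ be the classes of $p/2,f/2$. Then
\[
W=\tfrac12R/N=\langle e_1,e_2\rangle\oplus W_0,
\]
and $q(W)\subset\bZ/2\bZ$ by Lemma \ref{lem:radical}. For $y\in A_N$ and $a\in W$, put $(y,a)=2b(y,a)\in\bZ/2\bZ$. Then $q(y+a)=q(y)+q(a)+(y,a)$ and $(a,a)=0$.

For $a,c,m\in W$ with $q(c)=1$ and $q(a)=(a,m)=0$, define elements of $G(N)$ by
\begin{align*}
s_c(y)&=y+(y,c)c,\\
E_{a,m}(y)&=y+(y,a)m+(y,m)a+q(m)(y,a)a.
\end{align*}
Direct substitution gives
\begin{equation}\label{eq:relations}
E_{a,m}E_{a,m'}=E_{a,m+m'},\qquad E_{a,a}=\id,\qquad E_{a,m}=s_ms_{m+a}\ \text{ if }q(m)=1.
\end{equation}
We have $\bar s=s_{e_1+e_2}$ and $\bar t_r=E_{e_1,r/2}$. This proves the last sentence of the theorem, since $W_0=0$ in rank $4$.

Every element of $W_0$ is the class of $r/2$ for some $r\in R\cap N_0$. As $r\cdot v$ is even and $v\cdot N_0=\bZ$, we may change $r$ by an element of $2N_0$ so that $r\in R_0$. Hence the group $G'$ generated by $\bar s$ and the $\bar t_r$ contains $E_{e_1,m}$ for all $m\in\langle e_1\rangle+W_0$.

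\smallskip
\emph{Step 1. Every $s_c$ lies in $G'$.}
Let $c\in W\setminus W_0$. After applying $\bar s$ if necessary, we have $c=\epsilon e_1+e_2+m$ with $m\in W_0$. Then $E_{e_1,m}(c)$ is $e_2$ or $e_1+e_2$. So $c$ is $G'$-equivalent to $e_1$ if $q(c)=0$, and to $e_1+e_2$ if $q(c)=1$. In the latter case $s_c$ is conjugate to $\bar s$ under $G'$. Finally, if $c\in W_0$ and $q(c)=1$, then $s_c=E_{e_1,c}s_{c+e_1}\in G'$.

\smallskip
\emph{Step 2. Every $E_{a,m}$ with $q(m)=0$ lies in $G'$.}
Here $E_{a,m}=E_{m,a}$. If $a$ or $m$ is not in $W_0$, we may assume by symmetry and conjugation that $a=e_1$. Then $m\in\langle e_1\rangle+W_0$, and we are done. If $a,m\in W_0$, put $c=e_1+e_2$. By \eqref{eq:relations}, $E_{a,m}=E_{a,c}E_{a,m+c}$ is a product of four reflections.

\smallskip
\emph{Step 3. We have $G'=G(N)$.}
Let $\id\ne\gamma\in G(N)$ and put $\delta=\gamma-\id$. Since $\delta$ kills $2A_N$, its image lies in $W$. As $\gamma$ preserves $q$ and $b$, for all $y,z\in A_N$ we have
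\begin{equation}\label{eq:delta}
(y,\delta y)=q(\delta y),\qquad (y,\delta z)+(z,\delta y)+(\delta y,\delta z)=0.
\end{equation}
In particular $\ker\delta$ is orthogonal to the image of $\delta$. We find $g\in G'$ such that $g\gamma$ fixes $\ker\delta$ and one further element $y$. The claim then follows by induction on the index of the fixed subgroup.

If $q(\delta y)=1$ for some $y$, take $g=s_{\delta y}$. It fixes $\ker\delta$, and $g\gamma y=\gamma y+\delta y=y$ by \eqref{eq:delta}.

Otherwise $q$ vanishes on the image of $\delta$, and so does the pairing. Choose $y$ with $a=\delta y\ne0$. Choose $z\in A_N$ with $(z,a)=1$, and put $m=\delta z$. By \eqref{eq:delta} we have $(y,a)=0$ and $(y,m)=1$. Then $g=E_{a,m}$ fixes $\ker\delta$, and $g\gamma y=\gamma y+a=y$.
\end{proof}

\section{The twisted K3 surfaces of cubic and Verra fourfolds}

\subsection{Marked periods}

Let $N$ be a $K$-lattice. An \emph{$N$-marked period} is a primitive embedding $j\colon N\to\tH$ into the Hodge classes of a Hodge structure of K3 type on the Mukai lattice. We write $T$ for the transcendental lattice of $\tH$. We call $j$ \emph{full} if $j(N)=T^\perp$; this holds for very general $j$.

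The isomorphism classes of $N$-marked periods form a quasi-projective variety $\cP_N$. It is a finite disjoint union of arithmetic quotients of the period domains of the possible lattices $j(N)^\perp$. Let $\cC_N\subset\cP_N$ be the Zariski open subset where $j|_{A_2}$ is the period of a smooth cubic $X_j$. This cubic contains a plane $P_j$, determined by $j(p)$. If $N$ corresponds to $M$, then $\cC_N$ is the moduli space of $M$-marked cubics.

The group $O(N)$ acts on $\cP_N$ on the right, by $j\mapsto j\sigma$. This action lifts to isomorphisms of period domains, so it is algebraic by the Baily--Borel theorem. If $\bar\sigma=\pm\id$, then $\sigma$ extends to $\tH$ by $\pm\id$ on $j(N)^\perp$, so it acts trivially. In general, replacing $j$ by $j\sigma$ composes the gluing map with $\bar\sigma$.

Suppose $N$ is doubly even of Verra type. By Theorem \ref{thm:generators}, the group $G(N)$ then acts on $\cP_N$. For $N=N(X)$ we have $G(N)\simeq G(X)$, and this action is the regluing described in the introduction.

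\begin{lemma}\label{lem:smooth}
Let $j\in\cP_N$, and suppose that the $K$-lattice of all Hodge classes of $\tH$ is doubly even. Then $j\sigma\in\cC_N$ for every $\sigma\in O(N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:radical}, the Hodge classes orthogonal to $j\sigma(A_2)$ have square divisible by $4$. Now apply Theorem \ref{thm:known}(1).
\end{proof}

\subsection{Sublattices of index two}

For a marked period $j$, put
\[
\Lambda(j)=\bigl(j(p)^\perp\cap j(v)^\perp\bigr)/\bZ j(p).
\]
This is the complement of $j(v)$ in the even unimodular lattice $j(p)^\perp/\bZ j(p)$. So it is a Hodge lattice of rank $21$ and discriminant $2$. It contains $T$.

\begin{lemma}\label{lem:datum}
If $j\in\cC_N$ and the sextic of $(X_j,P_j)$ is smooth, then its twisted polarised K3 surface has Hodge datum $(\Lambda(j),T)$.
\end{lemma}

\begin{proof}
The lattice $j(K)^\perp$ embeds in $\Lambda(j)$, with index $2$ by comparison of discriminants. Its discriminant group is cyclic, so it has only one overlattice of index $2$. Now apply (Q1).
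\end{proof}

We call a sublattice of $\Lambda(j)$ \emph{adapted} if it has index $2$ and its transcendental lattice is $T$. By (Q1), every bundle $Y$ with Hodge datum $(\Lambda(j),T)$ gives an adapted sublattice $\Lambda_Y$.

\begin{lemma}\label{lem:adapted}
Let $N$ be doubly even, let $j$ be full, and identify $N$ with $j(N)$. For $y\in N$ with $y\cdot p=2$, put $J_y=\langle p,v,y\rangle$.
\begin{enumerate}
\item The lattice $T$ is not primitive in $\Lambda(j)$.
\item The adapted sublattices are the images of the $J_y^\perp$. The discriminant group of $J_y^\perp$ is cyclic if and only if $y\cdot v$ is odd.
\item Suppose $N$ is of Verra type. An adapted sublattice with cyclic discriminant group is the image of $t_r(K)^\perp$ for some $r\in R_0$. Any other is the image of $t_r(J_f)^\perp$ for some $r\in R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $p\in R$, we have $p/2\in N^\vee\setminus N$. So there is $t\in T^\vee\setminus T$ with $p/2+t\in\tH$. This vector is orthogonal to $p$ and $v$, and its image in $\Lambda(j)$ is $t$.

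(2) As groups, $N=\bZ y\oplus(N\cap p^\perp)$, so $J_y$ is primitive. Its Gram matrix has determinant $-8$. Modulo $2$, the matrix has rank $2$ if $y\cdot v$ is odd, and vanishes otherwise. This proves the claim on discriminant groups. The image of $J_y^\perp$ is the kernel of
\[
\phi_y\colon\Lambda(j)\to\bZ/2\bZ,\qquad x\mapsto x\cdot y.
\]
It has index $2$ by comparison of discriminants, and it contains $T$ primitively. So it is adapted.

Conversely, let $\ker\phi$ be adapted. View $\phi-\phi_\lambda$ as a map on $p^\perp\cap v^\perp$. It vanishes on the saturation of $T+\bZ p$. Therefore it lifts to a homomorphism $\tH\to\bZ$ vanishing on $T+\bZ p$. By unimodularity, this is the pairing with some $D\in N\cap p^\perp$. Hence $\phi=\phi_{\lambda+D}$.

(3) Put $y_0=\lambda$ if $y\cdot v$ is odd, and $y_0=f$ otherwise. Note that $J_\lambda=K$. Then $D=y-y_0$ is orthogonal to $p$, and $D\cdot v$ is even. The map $\phi_y$ does not change if we alter $D$ by an element of $\bZ p+\bZ v+2N_0$. So we may assume $D\in N_0$. As $(D+v)^2\equiv D^2+2\pmod4$, we may also assume $D\in R$. Adding an element of $2N_0$, we arrange $D\cdot v=0$. Now $D\in R_0$, and $t_D(y_0)\equiv y_0+D\pmod{\bZ p}$ by \eqref{eq:t}. Thus $J_{y_0+D}=t_D(J_{y_0})$.
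\end{proof}

\subsection{Verra models}

The construction of a Verra fourfold from a $2$-torsion line bundle on a general sextic is classical \cite[\S9]{vGe}. We need it for special sextics, so we check that a non-trivial Brauer class rules out all degenerations.

\begin{lemma}\label{lem:verra}
Let $(S,H)$ be a double plane with smooth branch sextic $C$, and let $0\ne\alpha\in\Br(S)_2$.
\begin{enumerate}
\item If $D\cdot H=1$ for some divisor $D$, then $(S,H,\alpha)$ is the first twisted polarised K3 surface of a Verra fourfold.
\item For any such Verra fourfold, the second sextic is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Theorem A]{JMM}, the existence of $D$ implies that the pullback $\Br(\bP^2\setminus C)_2\to\Br(S)_2$ is surjective. Choose a preimage $\beta$ of $\alpha$. Its residue is a $2$-torsion line bundle $\eta$ on $C$. By \cite[Theorem B]{Bea}, there is a minimal resolution
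\[
0\to E=\bigoplus_{i=1}^m\cO(-d_i)\xrightarrow{\ \Phi\ }\bigoplus_{i=1}^m\cO(d_i)\to\eta(3)\to0,
\]
where $\Phi$ is symmetric, $\det\Phi$ defines $C$, and $d_1\ge\dots\ge d_m$. In particular $\sum d_i=3$.

Let $\Phi'$ be whichever of the quadratic forms $\Phi$ and $\Phi\perp\langle1\rangle$ has odd rank. Its even Clifford algebra is Azumaya away from $C$. The residue along $C$ is the discriminant of the non-degenerate quotient of $\Phi'|_C$. This is the line bundle $\det(E|_C)\otimes\eta(3)=\eta$. Since $\Br(\bP^2)=0$, the algebra has class $\beta$.

By minimality, the $(i,l)$ entry of $\Phi$ vanishes when $d_i+d_l\le0$. As $\det\Phi\ne0$, this forces $d_i+d_{m+1-i}\ge1$ for all $i$. Let $k$ be the number of non-positive $d_i$. Pairing these with the $k$ largest ones gives
\[
3=\sum d_i\ge k+(m-2k).
\]
So $m-2k\le2$, unless $(d_i)=(1,1,1)$. The last $k$ summands of $E$ span a totally isotropic subbundle. If $m-2k\le2$, then $\Phi$ is therefore generically Witt equivalent to a form of rank at most $2$. Its discriminant becomes a square in $\bC(S)$. So $\Phi'$ splits over $\bC(S)$, contradicting $\alpha\ne0$.

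Hence $\Phi$ is a $3\times3$ matrix of quadrics. Define $V_4$ by $z^2=y^t\Phi(x)y$. Its first projection has smooth discriminant $C$, so $V_4$ is smooth \cite[\S1.2]{ABB}. The even Clifford algebra of $\Phi\perp\langle-1\rangle$ is generically the pullback to $S$ of that of $\Phi$. So its class is $\alpha$.

(2) Write $V_4$ as $z^2=Q(x,y)$. Suppose the fibre over some $y_0$ has rank at most $2$. Then $Q(x,y_0)=\ell(x)^2$ for a linear form $\ell$, possibly zero. This gives a section $x\mapsto(x,y_0,\ell(x))$ of the first projection, contradicting $\alpha\ne0$. So all fibres have rank at least $3$. Since $V_4$ is smooth, so is the discriminant \cite[\S1.2]{ABB}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(X,P)$ be non-admissible, with smooth sextic. Then $\alpha\ne0$. Moreover, $(S,H,\alpha)$ comes from a Verra fourfold if and only if $(X,P)$ is of Verra type.
\end{proposition}

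\begin{proof}
The lattice $N=N(X)$ is doubly even, so $\alpha\ne0$ by Lemmas \ref{lem:datum} and \ref{lem:adapted}(1). The isometry of Lemma \ref{lem:datum} extends to $p^\perp/\bZ p\simeq H^2(S,\bZ)$, sending $v$ to $H$. If $N$ is of Verra type, then $v\cdot N_0=\bZ$, so Lemma \ref{lem:verra} applies.

Conversely, suppose the Verra fourfold exists. By (Q2) and Lemma \ref{lem:adapted}(2), there is $y\in N$ with $y\cdot p=2$ and $y\cdot v$ even. Write $3y=av+c\lambda+r$ with $a,c\in\bZ$ and $r\in N_\prim$. Pairing with $v$ shows that $c$ is even. Pairing with $p$ then gives $p\cdot r\equiv2\pmod4$. Since $p\cdot w=-8$ and $p\in R$, we obtain $p\cdot N_\prim=2\bZ$.
\end{proof}

\begin{proposition}\label{prop:moves}
Let $N$ be doubly even of Verra type, and let $j$ be full. Suppose $(X_j,P_j)$ has smooth sextic and twisted polarised K3 surface $(S,H,\alpha)$.
\begin{enumerate}
\item The pairs with twisted polarised K3 surface $(S,H,\alpha)$ are exactly the pairs $(X_{jt_r},P_{jt_r})$ with $r\in R_0$.
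\item Let $V_4$ be a Verra fourfold whose first twisted polarised K3 surface is $(S,H,\alpha)$. Then its second is that of $(X_{jt_rs},P_{jt_rs})$ for some $r\in R_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the cubics $X_{j\sigma}$ are smooth, with smooth sextics, by Lemmas \ref{lem:smooth} and \ref{lem:sextic}.

(1) As $t_r$ fixes $p$ and $v$, we have $\Lambda(jt_r)=\Lambda(j)$. So the listed pairs have the required Hodge datum. Conversely, a pair $(X',P')$ with this datum gives an adapted sublattice with cyclic discriminant group. By Lemma \ref{lem:adapted}(3), $\langle h^2,P'\rangle^\perp$ is Hodge isometric to some $jt_r(K)^\perp$. By \S\ref{ss:mukai}, this determines the pair.

(2) The second sextic is smooth by Proposition \ref{prop:criterion} and Lemma \ref{lem:verra}(2). By (Q2) and Lemma \ref{lem:adapted}(3), we have $\Lambda_{V_4}=j'(J_f)^\perp$ with $j'=jt_r$ for some $r\in R_0$.

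The discriminant group of $J_f\simeq U(2)\oplus\langle2\rangle$ has exactly two non-zero isotropic elements, $p/2$ and $f/2$. So $\Lambda_{V_4}$ has exactly two even overlattices of index $2$. A vector orthogonal to $j'(p)$ and $j'(v)$ projects to a multiple of $p/2$ in $J_f^\vee$. Hence the first overlattice is $\Lambda(j')=\Lambda(j)$, and by symmetry the second is $\Lambda(j's)$. By (Q1) and (Q2), the second projection of $V_4$ has Hodge datum $(\Lambda(j's),T)$. We conclude by Lemma \ref{lem:datum}.
\end{proof}

\section{The action of the Verra group}

\begin{lemma}\label{lem:deform}
Let $N$ be doubly even, let $\sigma\in O(N)$, and let $N'\subset N$ be a $\sigma$-stable primitive sublattice containing $K$. Suppose that $X_{j'}\approx X_{j'\sigma}$ for all full $j'\in\cP_{N'}$. Then $X_j\approx X_{j\sigma}$ whenever $j,j\sigma\in\cC_N$.
\end{lemma}

\begin{proof}
Let $B$ be a small ball around the given Hodge structure in the period domain of $j(N')^\perp$. By the local Torelli theorem, the markings $j|_{A_2}$ and $j\sigma|_{A_2}$ define two holomorphic families of smooth cubics over $B$. They give a holomorphic map $B\to\mathcal U\times\mathcal U$.

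Outside countably many proper analytic subsets, $j|_{N'}$ is full, so the image lies in the set $Z$ of Lemma \ref{lem:specialise}. By Baire's theorem, the preimage of one of the closed subsets making up $Z$ has non-empty interior. Being analytic, it is all of $B$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ be doubly even of Verra type. Then $G(N)$ acts biregularly on a dense Zariski open subset of $\cC_N$ containing all non-admissible members. Moreover, let $\gamma\in G(N)$ and $j,j\gamma\in\cC_N$. Then:
\begin{enumerate}
\item $X_j\approx X_{j\gamma}$;
\item $X_j$ and $X_{j\gamma}$ are Fourier--Mukai partners;
\item $F(X_j)$ and $F(X_{j\gamma})$ are birational.
\end{enumerate}
\end{theorem}

\begin{proof}
The intersection of the finitely many $G(N)$-translates of $\cC_N$ is Zariski open and $G(N)$-stable. By Lemmas \ref{lem:admissible} and \ref{lem:smooth}, it contains all non-admissible members and all full periods. In particular it is dense.

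By Theorem \ref{thm:generators}, $\gamma$ lifts to an isometry $\sigma$ fixing $v$. So the two cubics have the same Mukai lattice $\tH$ and the same sublattice $j(v)^\perp$. Now (2) and (3) follow from Theorem \ref{thm:known}.

For (1), Lemma \ref{lem:deform} with $N'=N$ allows us to assume that $j$ is full. All translates of a full period are full and lie in $\cC_N$. So it suffices to treat the generators in Theorem \ref{thm:generators}.

\smallskip
\emph{Case 1: $\sigma=s$.}
Let $N'$ be the saturation of $K+\bZ f$. Taking $f$ as in the proof of Lemma \ref{lem:split}, we see that $N'$ is doubly even of Verra type and has rank $4$. It is stable under $s$, because it contains $p-f$.

Let $j'\in\cP_{N'}$ be full. Its sextic is smooth by Lemmas \ref{lem:split} and \ref{lem:sextic}. By Proposition \ref{prop:criterion}, its twisted K3 surface comes from a Verra fourfold $V_4$. In rank $4$ the transvections act trivially on $\cP_{N'}$. So by Proposition \ref{prop:moves}(2), the second twisted K3 surface of $V_4$ is that of $j's$. Lemma \ref{lem:piecewise} gives
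\[
\mathrm{Bl}_{P_{j'}}X_{j'}\approx V_4\approx\mathrm{Bl}_{P_{j's}}X_{j's},
\]
and hence $X_{j'}\approx X_{j's}$. We conclude by Lemma \ref{lem:deform}.

\smallskip
\emph{Case 2: $\sigma=t_r$.}
We may assume $\rk N\ge5$. Put $L=N_0\cap v^\perp$, a lattice of rank at least $2$. We may change $r$ within $r+2L$ without changing $\bar t_r$. Since $K\cap p^\perp\cap v^\perp=\bZ p$, the lattice $L$ injects into $N/K$.

The negative definite lattice $N\cap K^\perp$ has finitely many vectors of square $-8$. The coset $r+2L$ is not contained in finitely many lines. So we can choose $r$ such that the saturation $N'$ of $K+\bZ r$ contains none of these vectors. By \eqref{eq:t}, $N'$ is stable under $t_r$.

Let $j'\in\cP_{N'}$ be full. By Lemma \ref{lem:sextic}, both $j'$ and $j't_r$ have smooth sextics. Their twisted polarised K3 surfaces are isomorphic by Lemma \ref{lem:datum}, as $\Lambda(j't_r)=\Lambda(j')$. So $X_{j'}\approx X_{j't_r}$ by Lemma \ref{lem:piecewise}. We conclude again by Lemma \ref{lem:deform}.
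\end{proof}

Theorem \ref{B} is the case $N=N(X)$ of Theorem \ref{thm:main} and Proposition \ref{prop:moves}. For the last assertion of Theorem \ref{B}(3), apply Proposition \ref{prop:moves}(1) to both $j$ and $jt_rs$.

\section{The Verra involution and birational Fourier--Mukai partners}

Let $O(N,A_2)$ be the group of isometries of $N$ fixing $A_2$ pointwise. If $N$ corresponds to $M$, this is the group of isometries of $M$ fixing $h^2$.

\begin{lemma}\label{lem:iso}
Let $N$ be doubly even, let $j\in\cP_N$ be full, and assume that the only Hodge isometries of $T$ are $\pm\id$. For $\sigma,\sigma'\in O(N)$, we have $X_{j\sigma}\simeq X_{j\sigma'}$ if and only if $\bar\sigma=\pm\bar\sigma'\bar\kappa$ for some $\kappa\in O(N,A_2)$.
\end{lemma}

\begin{proof}
The Hodge isometries of $\tH$ restrict to exactly those $g\in O(N)$ with $\bar g=\pm\id$. By Theorem \ref{thm:known}(1), the cubics are isomorphic if and only if $\sigma'^{-1}g\sigma\in O(N,A_2)$ for such a $g$.
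\end{proof}

When $\cP_N$ has positive dimension, the hypotheses hold for very general $j$.

\subsection{The Verra involution}

Let $n\ge2$ be even, and let $N$ correspond to $M_{2,n}$. By Example \ref{ex:rank3}, Lemma \ref{lem:split} and Theorem \ref{thm:generators}, we have
\begin{equation}\label{eq:disc}
A_N\simeq A_{U(2)}\oplus\bZ/(4n-3)\bZ,\qquad G(N)=\{\id,\bar s\}.
\end{equation}

\begin{theorem}\label{thm:involution}
The map $\iota\colon j\mapsto js$ induces a birational involution of $\cC_{M_{2,n}}$ with all the properties stated in Theorem \ref{A}.
\end{theorem}

\begin{proof}
The claim on the domain of $\iota$ and property (2) are part of Theorem \ref{thm:main}. If $A(X)=M_{2,n}$, the sextic is smooth by Lemmas \ref{lem:split} and \ref{lem:sextic}. Property (1) then follows from Proposition \ref{prop:moves}, since all $t_r$ act trivially on $\cP_N$.

Suppose $n=2$. The third basis vector $r$ has square $-4$ in $N$ and $p\cdot r=-2$, so we may take $f=p-r$. Then $s$ is the reflection in $r$, which fixes $A_2$. Hence $X_{js}=X_j$, and $\iota$ covers the identity of $\cC_{M_{2,2}}$.

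Suppose $n\ge4$. We claim that $O(N,A_2)$ is trivial, and compute in $M_{2,n}$. Let $P'$ be a class of square $3$ and degree $1$. Then $3P'-h^2=aw+cr$ with $a\equiv1$ and $c\equiv0\pmod3$, and
\[
24=(aw+cr)^2=24\Bigl(a+\frac c4\Bigr)^2+\Bigl(2n-\frac32\Bigr)c^2.
\]
This forces $c=0$ and $a=1$, so $P'=P$. Thus an isometry fixing $h^2$ fixes $P$, and it acts by a sign on the generator $4r-w$ of $\langle h^2,P\rangle^\perp$. The minus sign would send $r$ to $w/2-r$, which is not integral. This proves the claim.

It follows that the forgetful map $\cC_N\to\cC_{M_{2,n}}$ is injective on full periods, hence birational. So $\iota$ descends to a birational involution. It is not the identity by Lemma \ref{lem:iso}, because $\bar s\ne\pm\id$.
\end{proof}

\begin{remark}\label{rem:odd}
For odd $n$ and very general $X\in\cC_{M_{2,n}}$, the second projection of the Verra model has a rational section \cite[\S3.3]{Sin}. So its Brauer class is trivial. A cubic with this twisted K3 surface would have an algebraic lattice $M_{\tau,n'}$ with $16n'-3\tau^2=16n-12$. This forces $\tau=2$, for which the Brauer class is non-trivial \cite[proof of Proposition 8.7]{JMM}. Hence no such cubic exists.
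\end{remark}

\subsection{Large birational classes}

\begin{theorem}\label{thm:large}
For $1\le k\le5$ there is a doubly even lattice $N$ of Verra type such that $\dim\cC_N=20-2k$ and $G(N)\simeq O^+_{2k}(\bF_2)$, and such that for very general $j$ the cubics $X_{j\gamma}$, $\gamma\in G(N)$, are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
For $3\le c\le7$, put
\[
B_c=\begin{pmatrix}4&1\\1&2c\end{pmatrix}.
\]
These even lattices have distinct odd discriminants, so they are indecomposable and pairwise non-isometric. The reduced form $2x^2+xy+cy^2$ has $0<1<2<c$, so $O(B_c)=\{\pm\id\}$. In the basis $r,r-w$, the complement of $h^2$ in $M_{2,4}$ is $B_5(2)$.

Let $N$ be the orthogonal sum of the $K$-lattice of $M_{2,4}$ and of $k-1$ distinct lattices $B_c(-2)$ with $c\ne5$. It is doubly even of Verra type, and $N_\prim$ is a sum of $k$ distinct lattices $B_c(-2)$. As $N$ has signature $(2,2k)$ and rank at most $12$, it embeds primitively in the Mukai lattice \cite[Theorem 1.12.4]{Nik}. So $\cC_N$ is non-empty of dimension $20-2k$, by Lemma \ref{lem:smooth}.

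Since $A_2$ has odd discriminant, the $2$-primary part of $A_N$ is $\frac12N_\prim/N_\prim$. Its quadratic form is a sum of $k$ forms $xy+cy^2$ over $\bF_2$, each of which is hyperbolic. Hence $G(N)\simeq O_{2k}^+(\bF_2)$.

By Eichler's theorem, the decomposition of a definite lattice into indecomposable summands is unique. So every element of $O(N,A_2)$ acts by signs on the summands of $N_\prim$. It therefore acts trivially on the $2$-primary part of $A_N$, as does $-\id$. The last claim now follows from Lemma \ref{lem:iso}.
\end{proof}

For $k=5$, the order of the group is $2^{21}\cdot31\cdot3\cdot15\cdot63\cdot255$, which is the number given in the introduction.

\subsection{Application to Huybrechts' conjecture}

The next corollary extends the birationality statement of \cite[Theorem 9.9]{JMM} to arbitrary rank, for partners with the same algebraic lattice. It needs no generality assumption.

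\begin{corollary}
Let $(X,P)$ be non-admissible of Verra type. Suppose that
\[
A_{T(X)}\simeq(\bZ/2\bZ)^a\oplus\bZ/\ell^e\bZ
\]
for an odd prime $\ell$ and some $e\ge0$. Let $X'$ be a Fourier--Mukai partner of $X$ with $(A(X'),h^2)\simeq(A(X),h^2)$. Then $X\approx X'$, and $F(X)$ and $F(X')$ are birational.
\end{corollary}

\begin{proof}
Write $X=X_j$ with $N=N(X)$. By Theorem \ref{thm:known}(4) and the assumption on $A(X')$, we have $X'=X_{j\sigma}$ for some $\sigma\in O(N)$. The only isometries of the odd part of $A_N$ are $\pm\id$, so $\pm\bar\sigma\in G(N)$ for one choice of sign. Now apply Theorem \ref{thm:main}.
\end{proof}

Finally, we count the partners in rank three.

\begin{proposition}\label{prop:count}
Let $n\ge4$ be even, and let $\omega$ be the number of primes dividing $4n-3$. A very general $X\in\cC_{M_{2,n}}$ has exactly $2^\omega$ Fourier--Mukai partners containing a plane, including $X$ itself. The Verra involution acts freely on them.
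\end{proposition}

\begin{proof}
As in \cite[Lemma 9.8]{JMM}, the equation $16n'-3\tau^2=16n-12$ shows that such a partner has algebraic lattice $M_{2,n}$. By Theorem \ref{thm:known}(4), the partners are therefore the $X_{j\sigma}$ with $\sigma\in O(N)$.

The lattice $N$ is indefinite of rank $4$, and $A_N$ has two generators. So $O(N)\to O(A_N)$ is surjective \cite[Theorem 1.14.2]{Nik}. As $O(N,A_2)$ is trivial, Lemma \ref{lem:iso} identifies the set of partners with $O(A_N)/\{\pm\id\}$. By \eqref{eq:disc}, this group has order $2^\omega$. The Verra involution acts on it as multiplication by the non-trivial element $\bar s$.
\end{proof}

Thus the prime power hypothesis is exactly what makes the count equal to $2$ in \cite[Theorem 9.9]{JMM}. By Proposition \ref{prop:moves}, passing between cubics and Verra fourfolds with a common twisted polarised K3 surface never leaves an orbit of the Verra group. For $\omega\ge2$, a birational map between different pairs would therefore need a different construction.

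\end{document}
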